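\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[section]
\renewcommand{\theclaim}{1.1.\arabic{claim}}

\begin{document}

\title{Recognising the display sets of tree-child and reticulation-visible networks in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It can be decided in polynomial time whether a given set of phylogenetic trees is exactly the set displayed by a normal network, or by a level-$1$ network. In this paper, we prove the same for binary tree-child, galled, and reticulation-visible networks, and for binary networks of any fixed level. More generally, for networks with a bounded number of invisible reticulations in each $2$-connected component, we show that only polynomially many have a given display set, once reticulations that never affect the displayed tree are excluded. Moreover, all of them can be listed in polynomial time.
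\end{abstract}

\section{Introduction}

Hybridisation and lateral gene transfer give some species more than one ancestral line, and so histories involving these processes are modelled by rooted phylogenetic networks. A single gene still follows only one line at each such event. A network therefore predicts a collection of gene trees, the trees that it displays, and this collection is called its display set.

Much is known about passing from a network to its display set. Counting the displayed trees is \#P-complete~\cite{lss}, comparing the display sets of two networks is $\Pi_2^P$-complete~\cite{dls19}, and upper bounds on the size of a display set have recently been given for tree-child~\cite{ms} and reticulation-visible networks~\cite{pons}. Less is known about the opposite direction. Given a set $\cP$ of trees, is there a network in a prescribed class that displays every tree in $\cP$ and no other? Willson~\cite{willson} showed that regular networks, which include normal networks, can be reconstructed from their display sets. Polynomial-time algorithms that answer the question were given by D\"ocker, Linz, and Semple~\cite{dls24} for level-$1$ networks, and by Bordewich, Linz, and Semple~\cite{bls} for normal networks. To our knowledge, the question has remained open for tree-child networks, as well as for galled and reticulation-visible networks. One difficulty is that networks in these classes are not determined by their display sets~\cite{dls21}. We settle all three cases. Formal definitions follow in Section~\ref{prelim}.

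Our starting point is the theorem of Semple and Wicke~\cite{sw} that a tree-child network with $k$ reticulations and no underlying $3$-cycles displays at least $2^{k/2}$ trees. Read backwards, it says that such a network with display set $\cP$ has at most $2\log_2|\cP|$ reticulations. Thus a search that takes $2^{O(k)}$ steps is polynomial in $|\cP|$. We extend this bound, with a weaker constant, beyond tree-child networks, and then provide such a search. Call a reticulation \emph{idle} if the choice of its incoming arc never affects the displayed tree, as happens in a $3$-cycle. Let $\cV_j$ be the class of rooted binary phylogenetic networks with at most $j$ invisible reticulations in each $2$-connected component. Thus $\cV_0$ is the class of reticulation-visible networks, and $\cV_j$ contains all level-$j$ networks.

\begin{theorem}\label{main}
Let $j\ge 0$ be a fixed integer, and let $\cP$ be a non-empty set of rooted binary phylogenetic $X$-trees.
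\begin{enumerate}[{\rm (i)}]
\item There are at most $|\cP|^c$ networks in $\cV_j$ with no idle reticulations and with display set $\cP$, where $c$ depends only on $j$. They can be listed in time polynomial in $|\cP|$ and $|X|$.
\item For each of the classes of binary tree-child, galled, reticulation-visible, and level-$j$ networks, it can be decided in time polynomial in $|\cP|$ and $|X|$ whether $\cP$ is the display set of a network in the class. If it is, such a network with the fewest reticulations can be found within the same time.
\end{enumerate}
\end{theorem}

The bound in (i) cannot be made linear. The two trees $((a,b),c)$ and $(a,(b,c))$ form the display set of three tree-child networks with one reticulation, whose child is $a$, $b$, or $c$. Substituting such networks for the $m$ leaves of a tree gives $3^m$ networks with a common display set of size $2^m$. The exponent given by our proof is in the thousands even for $j=0$, and so the theorem determines the complexity of the problem but does not provide a practical algorithm. We leave open the case in which no restriction is placed on the network.

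Section~\ref{prelim} sets up notation. Section~\ref{lemmas} bounds the number of reticulations, then bounds the number of leaves that matter, and finally shows that a network is nearly determined by two of its displayed trees. These results are combined in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

We write $X$ for a finite set with at least two elements. Logarithms are to base two, paths are directed, and every vertex is a descendant of itself.

\paragraph*{Phylogenetic networks.}
A \emph{network on $X$} is an acyclic directed graph without parallel arcs, with a unique vertex of in-degree zero (the \emph{root}), in which every vertex is one of the following:
\begin{enumerate}[(i)]
\item a \emph{tree vertex}, with out-degree two and in-degree at most one;
\item a \emph{reticulation}, with in-degree two and out-degree one; or
\item a \emph{leaf}, with in-degree one and out-degree zero.
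\end{enumerate}
The set of leaves is $X$, and networks are considered up to isomorphisms fixing $X$. A network with $n$ leaves and $k$ reticulations has $n+k-1$ tree vertices. An arc into a reticulation is a \emph{reticulation arc}. A \emph{tree} on $X$ is a network with no reticulations.

A vertex $u$ \emph{dominates} $v$ if every path from the root to $v$ contains $u$. A reticulation is \emph{visible} if it dominates a leaf, and a network is \emph{reticulation-visible} if all of its reticulations are visible. For leaves $a$ and $b$, we write $d(a,b)$ for the last vertex that dominates both. In particular, $d(a,a)=a$.

Deleting all reticulations leaves a collection of rooted trees, the \emph{tree components}. A path from outside a tree component can enter it only at its root, and so a path cannot leave a tree component and return to it. A network is \emph{tree-child} if every vertex other than a leaf has a child that is not a reticulation, and it is \emph{galled} if the two parents of each reticulation lie in a common tree component. Both types of network are reticulation-visible (see~\cite{gdz}).

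A \emph{blob} is a maximal $2$-connected subgraph of the underlying graph that contains a cycle. Blobs are vertex-disjoint, and each reticulation lies in a blob together with its incoming arcs. Each blob has a unique vertex with no parent in the blob, its \emph{top}. The top is a tree vertex that dominates all of its descendants, and the arcs leaving the blob are cut arcs. A network is \emph{level-$j$} if each blob has at most $j$ reticulations, and it belongs to $\cV_j$ if each blob has at most $j$ invisible reticulations.

\paragraph*{Displaying.}
A \emph{switching} $\sigma$ of a network $\cN$ consists of one arc into each reticulation. Removing the other reticulation arcs leaves a spanning tree $\cN_\sigma$. Every path of $\cN$ lies in $\cN_\sigma$ for some $\sigma$. When $\sigma$ is understood, the \emph{root path} of a vertex $v$ is the path from the root to $v$ in $\cN_\sigma$, and $v$ is \emph{below} each vertex and arc of this path.

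To \emph{tidy} a directed graph is to repeatedly delete vertices with no path to $X$, suppress vertices of in-degree and out-degree one, delete a root of out-degree one, and replace two parallel arcs by one. Tidying $\cN_\sigma$ gives a tree $\cT_\sigma$ on $X$. The \emph{display set} $T(\cN)$ is the set of all trees $\cT_\sigma$. This agrees with the usual definition in terms of subdivisions~\cite{dls19}. A reticulation $r$ is \emph{idle} if $\cT_\sigma=\cT_{\sigma'}$ whenever $\sigma$ and $\sigma'$ differ only at $r$. For a fixed $j$, we write $\cR(\cP)$ for the set of networks in $\cV_j$ with no idle reticulations and with display set $\cP$.

A \emph{cluster} of a tree is the set of leaves descending from one of its vertices. A tree has the \emph{triple} $ab|c$ if some cluster contains $a$ and $b$ but not $c$. It has exactly one triple on any three leaves. If a vertex of $\cN_\sigma$ lies on the root paths of $a$ and $b$ but not on that of $c$, then $\cT_\sigma$ has $ab|c$, and we say that the vertex \emph{gives} this triple.

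For a blob $B$, choose one leaf below each arc leaving $B$, and let $\cT_\sigma^B$ be the restriction of $\cT_\sigma$ to these leaves. It depends only on the arcs of $\sigma$ in $B$. Since the arcs outside the blobs are cut arcs,
\begin{equation}\label{blobs}
\cT_\sigma=\cT_{\sigma'}\quad\mbox{if and only if}\quad \cT_\sigma^B=\cT_{\sigma'}^B\ \mbox{ for every blob $B$.}
\end{equation}
In particular, if $\cN$ has no idle reticulations, then each blob $B$ yields at least two trees $\cT_\sigma^B$, and so at least three arcs leave $B$.

\paragraph*{Deleting arcs.}
Let $D$ be a set of reticulation arcs of $\cN$ with distinct heads, and let $\cN\ba D$ be the network obtained by deleting $D$ and tidying. Each switching of $\cN$ that avoids $D$ induces a switching of $\cN\ba D$ with the same tree, and every switching of $\cN\ba D$ arises in this way. Each reticulation of $\cN\ba D$ is a reticulation of $\cN$ that is not the head of an arc in $D$. If it is visible in $\cN$, then it remains visible. Furthermore, reticulations in a common blob of $\cN\ba D$ lie in a common blob of $\cN$.

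\section{Some lemmas}\label{lemmas}

The first lemma is due to Gunawan, DasGupta, and Zhang~\cite{gdz} for reticulation-visible networks. We include the argument because we also apply it to other networks.

\begin{lemma}\label{support}
Let $r$ be a visible reticulation of a network. Then the child of $r$ is the root of a tree component, and this component contains either a leaf or both parents of some reticulation.
\end{lemma}

\begin{proof}
Let $r$ dominate the leaf $\ell$. If $s\neq r$ lies on a path from $r$ to $\ell$, then every parent of $s$ is a descendant of $r$, as otherwise some path from the root to $\ell$ avoids $r$. By acyclicity, the child of $r$ is therefore not a reticulation, and so it is the root of a tree component $K$.

Suppose that $\ell$ is not in $K$. Among the reticulations that have a parent in $K$ and a path to $\ell$, choose $s$ so that it is not a descendant of any other. Both parents of $s$ are descendants of $r$. If one of them were outside $K$, then a path to it from $r$ would leave $K$ through a reticulation contradicting the choice of $s$.
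\end{proof}

Semple and Wicke~\cite{sw} separate the trees that use one arc into a reticulation from those that use the other by restricting to a few leaves at the ends of tree paths. A reticulation-visible network need not have tree paths. The next lemma shows that their test is nevertheless available after fixing at most two other reticulations.

\begin{lemma}\label{test}
Let $r$ be a reticulation of a reticulation-visible network, and suppose that $r$ is not idle. Then there are a parent $p$ of $r$, distinct leaves $g$, $a$, and $b$, and a set $F$ of at most two reticulation arcs, with distinct heads different from $r$, such that, for every switching $\sigma$ containing $F$,
$$(p,r)\in\sigma\quad\mbox{if and only if}\quad\mbox{$\cT_\sigma$ has the triple $ga|b$.}$$
\end{lemma}

\begin{proof}
For each reticulation $s$, choose a leaf $g(s)$ that it dominates, and set $g=g(r)$. By Lemma~\ref{support}, every parent of a reticulation is a tree vertex. An \emph{exit} of a tree component $K$ is either a leaf in $K$ or a reticulation arc with its tail in $K$. The \emph{witness} of an exit is the leaf itself in the first case, and is $g(s)$ for an arc with head $s$ in the second. To \emph{impose} an exit is to put it in $F$ if it is an arc. In every switching containing $F$, the root path of the witness of an imposed exit runs through $K$ to that exit.

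Let $p$ and $q$ be the parents of $r$, and let $\tau$ be a switching whose tree changes when its choice at $r$ is changed. Let $t$ be the last common vertex of the root paths of $p$ and $q$ in $\cN_\tau$. The parts of these paths after $t$ are the \emph{$p$-branch} and the \emph{$q$-branch}, one of which may be empty. Each tree vertex on a branch has exactly one outgoing arc that neither continues along the branch nor enters $r$. We call it a \emph{side arc}, and say that it is \emph{live} if some leaf is below it in $\cN_\tau$.

If at most one side arc were live, then both choices at $r$ would give the same tree below $t$. Hence at least two are live. Following a live side arc towards a leaf in $\cN_\tau$, we reach an exit of the tree component containing its tail. We refer to this exit and its witness as those of the side arc. The exit is a leaf or an arc of $\tau$ that does not enter $r$.

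In each case below, $\sigma$ is any switching containing $F$. We show that $\cT_\sigma$ has $ga|b$ if $(p,r)\in\sigma$, and has a different triple on these leaves if $(q,r)\in\sigma$. The vertices giving the triples also show that the three leaves are distinct.

First suppose that $p$ and $q$ lie in the same tree component. Then so do $t$ and both branches. Impose the exits of two live side arcs, and let $a$ and $b$ be their witnesses. We may assume that the side arc of $a$ leaves the $p$-branch and that, if the side arc of $b$ does too, then it is the nearer of the two to $t$. If $(p,r)\in\sigma$, then the tail of the side arc of $a$ gives $ga|b$. If $(q,r)\in\sigma$, then the tail of the side arc of $b$ gives $ab|g$ or $gb|a$.

Now suppose that $p$ and $q$ lie in distinct tree components $K$ and $K'$, respectively. By acyclicity, we may assume that $q$ is not a descendant of the root of $K$. Thus the root of $K$ is the child of a reticulation $z$, and the root path of $g$ contains $z$ precisely if $(p,r)\in\sigma$. Let $(u,z)$ be the arc of $\tau$ into $z$, and let $L$ be the tree component containing $u$. There are three cases.

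\begin{enumerate}[(a)]
\item Assume that $L=K'$. Then $t$ is in $K'$, and every side arc has its tail in $K$ or $K'$.

If two live side arcs have their tails in $K$, impose their exits and let $a$ and $b$ be their witnesses, where the side arc of $a$ is the further from $z$. If $(p,r)\in\sigma$, then the tail of this side arc gives $ga|b$. If $(q,r)\in\sigma$, then $z$ gives $ab|g$.

Otherwise, some live side arc has its tail $v$ in $K'$. Impose its exit and $(u,z)$, let $b$ be its witness, and set $a=g(z)$. The root path of $b$ avoids $z$, since it takes an exit of $K'$ other than $(u,z)$. So, if $(p,r)\in\sigma$, then $z$ gives $ga|b$. If $(q,r)\in\sigma$, then $v$ gives $ab|g$ or $gb|a$ according to whether it is on the $p$-branch or the $q$-branch.

\item Assume that $L\neq K'$ and that $q$ is not a descendant of the root of $L$. The number of exits of $L$ is one more than its number of tree vertices. As there are no parallel arcs, some exit of $L$ is therefore not an arc into $z$. It is not an arc into $r$ either, as $L$ differs from $K$ and $K'$. Impose this exit and $(u,z)$, let $b$ be its witness, and set $a=g(z)$. If $(p,r)\in\sigma$, then $z$ gives $ga|b$ as in (a). If $(q,r)\in\sigma$, then the root of $L$ gives $ab|g$.

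\item Assume that $L\neq K'$ and that $q$ is a descendant of the root of $L$. Then the root of $K'$ is the child of a reticulation $z'$, which is a descendant of the root of $L$. Set $F=\{(u,z)\}$, $a=g(z)$, and $b=g(z')$. No root path in $\cN_\sigma$ contains both $z$ and $z'$. Indeed, $z'$ cannot follow $z$ because $q$ is not a descendant of $z$, and it cannot precede $z$ because it would then precede the root of $L$. Hence $z$ gives $ga|b$ if $(p,r)\in\sigma$, while $z'$ gives $gb|a$ if $(q,r)\in\sigma$.
\end{enumerate}
In every case, $F$ has the required form.
\end{proof}

Many of these tests can be run at the same time.

\begin{lemma}\label{lower}
A reticulation-visible network with $k$ reticulations that are not idle displays at least $2^{k/27}$ trees.
\end{lemma}

\begin{proof}
Independently for each reticulation, either leave it \emph{free}, or \emph{select} its first incoming arc, or select its second, each with probability $\frac13$. Call a reticulation \emph{good} if it is not idle, it is free, and every arc in its set $F$ from Lemma~\ref{test} is selected. A reticulation that is not idle is good with probability at least $\frac1{27}$, and so some outcome has $m\ge k/27$ good reticulations.

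For this outcome, consider the $2^m$ switchings that contain all selected arcs and make a fixed choice at each free reticulation that is not good. By Lemma~\ref{test}, the tree of such a switching determines its choice at every good reticulation. Hence these $2^m$ trees are distinct.
\end{proof}

\begin{lemma}\label{few}
If a network in $\cR(\cP)$ has $k$ reticulations, then $k\le(27\cdot 2^j+j)\log|\cP|$.
\end{lemma}

\begin{proof}
Let $\cN$ be such a network. Each blob $B$ yields at least two trees $\cT_\sigma^B$, and the blobs can be switched independently. By (\ref{blobs}), $\cN$ has at most $\log|\cP|$ blobs, and so at most $j\log|\cP|$ invisible reticulations.

Let $k'$ be the number of visible reticulations. Form $D$ by choosing one arc into each invisible reticulation, independently and uniformly at random. Then $\cN\ba D$ is reticulation-visible and $T(\cN\ba D)\subseteq\cP$. Let $r$ be a visible reticulation in a blob $B$. Since $r$ is not idle, there are switchings $\sigma$ and $\sigma'$ that differ only at $r$ and satisfy $\cT_\sigma^B\neq\cT_{\sigma'}^B$. With probability at least $2^{-j}$, their arcs in $B$ avoid $D$. In that event, we can alter both in the same way outside $B$ so that they avoid $D$ altogether, and so $r$ is a reticulation of $\cN\ba D$ that is not idle.

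Thus, for some $D$, at least $2^{-j}k'$ reticulations of $\cN\ba D$ are not idle. Lemma~\ref{lower} gives $k'\le 27\cdot 2^j\log|\cP|$.
\end{proof}

We next reduce the number of leaves. The rules below are versions of the subtree and chain reductions used for the hybridisation number~\cite{bs,il}. What has to be shown here is that they respect equality of display sets.

Let $\cP$ be a set of trees on $X$, where $|X|\ge 3$. A leaf $x$ is \emph{removable} if one of the following holds.
\begin{enumerate}[(R1)]
\item There is a leaf $a\neq x$ such that $\{a,x\}$ is a cluster of every $\cT\in\cP$. In this case, set $b=a$ and $C_\cT=\{a\}$.
\item There are distinct leaves $a$, $b$, and $c$, different from $x$, such that, for every $\cT\in\cP$, the smallest cluster $C_\cT$ containing $a$ and $b$ contains neither $x$ nor $c$, and both $C_\cT\cup\{x\}$ and $C_\cT\cup\{x,c\}$ are clusters of $\cT$.
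\end{enumerate}
We call $a$ and $b$ the \emph{anchors} of $x$, and write $\cP-x$ for the set of restrictions of the trees in $\cP$ to $X-\{x\}$.

\begin{lemma}\label{dom}
Let $a$ and $b$ be distinct leaves of a network $\cN$. Then $d(a,b)$ is a tree vertex. Moreover, if every tree in $T(\cN)$ has the triple $ab|c$, then $c$ is not a descendant of $d(a,b)$.
\end{lemma}

\begin{proof}
Let $v=d(a,b)$. No vertex other than $v$ lies on every path from $v$ to $\{a,b\}$. By Menger's theorem, there are paths from $v$ to $a$ and from $v$ to $b$ that meet only in $v$. So $v$ is a tree vertex.

Suppose that there is a path from $v$ to $c$. Take its final segment, starting at its last vertex on one of the two paths above. This segment, the two paths, and a path from the root to $v$ form a rooted tree, which lies in $\cN_\sigma$ for some $\sigma$. In $\cN_\sigma$, the root paths of $a$ and $b$ separate at $v$, and $c$ is below $v$. Thus $\cT_\sigma$ does not have $ab|c$.
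\end{proof}

\begin{lemma}\label{remove}
Let $\cN\in\cR(\cP)$, and let $x$ be a removable leaf with anchors $a$ and $b$. Then there is a network $\cN'\in\cR(\cP-x)$ such that $\cN$ is obtained from $\cN'$ by subdividing the arc into $d(a,b)$ and attaching $x$ to the new vertex.
\end{lemma}

\begin{proof}
In $\cN$, set $v=d(a,b)$ and $w=d(a,x)$. By Lemma~\ref{dom}, $w$ is a tree vertex, and $v$ is a tree vertex or a leaf. If (R1) holds, then the same lemma shows that $a$ and $x$ are the only leaves descending from $w$. If (R2) holds, then every tree in $\cP$ has $ab|x$ and $ax|c$, and so $x$ is not a descendant of $v$, and $c$ is not a descendant of $w$. In either case, $w$ is not the root.

The clusters of a tree that contain $a$ are nested. It follows that, for every switching $\sigma$ with $\cT=\cT_\sigma$,
\begin{equation}\label{clusters}
\mbox{the sets of leaves below $v$ and below $w$ are $C_\cT$ and $C_\cT\cup\{x\}$, respectively.}
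\end{equation}
As every path lies in some $\cN_\sigma$, the vertex $w$ dominates both $v$ and $x$, and
\begin{equation}\label{through}
\mbox{every path from $w$ to a leaf other than $x$ contains $v$.}
\end{equation}
Let $S$ be the set of descendants of $w$, other than $x$, that are not descendants of $v$. By (\ref{through}), $S$ contains no leaf, and every arc leaving $S$ enters $v$ or $x$.

Suppose that $S$ contains a reticulation $r$. There is a path from $r$ to $v$ or $x$, and so $w$ dominates $r$ and hence both of its parents. Changing the choice at $r$ therefore alters $\cN_\sigma$ only below $w$. It does not alter the subtree below $v$, as $r$ is not a descendant of $v$. By (\ref{clusters}), the tree below $w$ is obtained, for both choices, by joining $x$ to the tree below $v$. Thus $r$ is idle, a contradiction.

Hence $S$ consists of tree vertices. Of the $2|S|$ arcs with their tails in $S$, at most $|S|-1$ have their heads in $S$, and at most one enters each of $v$ and $x$. So $S=\{w\}$, and the children of $w$ are $v$ and $x$.

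Let $\cN'$ be obtained by deleting $x$ and suppressing $w$. As $v$ has in-degree one, $\cN'$ is a network. Its display set is $\cP-x$, and $d(a,b)=v$ in $\cN'$. A reticulation that dominates $x$ in $\cN$ also dominates $a$, and so $\cN'\in\cV_j$. Lastly, by (\ref{clusters}), the tree of a switching of $\cN$ is determined by its restriction to $X-\{x\}$. Therefore no reticulation of $\cN'$ is idle.
\end{proof}

\begin{lemma}\label{kernel}
Let $\cN$ be a network with $n\ge 3$ leaves and $k$ reticulations. If $T(\cN)$ has no removable leaf, then $n\le 13k$.
\end{lemma}

\begin{proof}
By (R1), no vertex has two leaves as children. Let $U$ be the set of tree vertices that are parents of leaves. At most $k$ leaves are children of reticulations, so $|U|\ge n-k$, and at most $2k-1$ tree vertices lie outside $U$.

The set $U$ induces a collection of disjoint paths. The last vertex of each path is the tail of an arc into a reticulation or into a tree vertex outside $U$. Hence there are at most $2k+(2k-1)$ paths. If a path had four consecutive vertices, with leaves $c$, $x$, $b$, and $a$ in this order, then $x$ would satisfy (R2). Therefore $|U|\le 12k$ and $n\le 13k$.
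\end{proof}

There are too many networks with $O(\log|\cP|)$ vertices to try them all in polynomial time. However, we can afford to try all pairs of trees in $\cP$. The last lemma shows that a suitable pair determines the network up to linearly many bits.

\begin{lemma}\label{two}
Let $\cP$ be a set of trees on $n$ leaves, let $k\ge 1$, and set
$$M=|\cP|\cdot 2^n\cdot(2j+7)^{2n+3k}.$$
In time polynomial in $M$, one can construct a list of at most $M^2$ networks, each with $k$ reticulations, that includes every network in $\cR(\cP)$ with $k$ reticulations.
\end{lemma}

\begin{proof}
Let $\cN\in\cR(\cP)$ have $k$ reticulations. We decorate $\cN$ as follows.
\begin{enumerate}[(i)]
\item Order the two arcs leaving each tree vertex as left and right.
\item Record which tree vertices are tops of blobs.
\item In each blob, give the invisible reticulations distinct numbers from $\{1,2,\ldots,j\}$.
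\item For each visible reticulation $r$, use Lemma~\ref{support} to choose a leaf in the tree component below $r$, or a reticulation with both parents in that component. Call it the \emph{support} of $r$, and mark it.
\end{enumerate}
Let $\sigma_1$ and $\sigma_2$ be disjoint switchings. For $i\in\{1,2\}$, obtain $H_i$ from the decorated network by redirecting each reticulation arc not in $\sigma_i$ to a new unlabelled vertex, called a \emph{stub}. Then $H_i$ is an ordered rooted tree with $2n+3k-1$ vertices.

We first count the possibilities for $H_i$. Its vertices are of at most $2j+7$ types: two types of tree vertex, two types of leaf, $2(j+1)$ types of reticulation, and stubs. The type of a vertex determines its number of children, and so the list of types in preorder determines $H_i$ apart from its leaf labels. Tidying $H_i$ gives $\cT_{\sigma_i}\in\cP$ together with one of the $2^{n-1}$ ways of ordering the children of its vertices. This ordered tree determines the left-to-right order of the labels. Hence $H_1$ and $H_2$ belong to a set of at most $M$ decorated trees, and this set can be generated from $\cP$, $k$, and $j$.

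We now recover $\cN$ from $H_1$ and $H_2$. Each vertex of $\cN$ occurs once in each tree, and it suffices to match its two occurrences. Leaves are matched by their labels.

The set of leaves below the top of a blob is the same in $H_1$ and $H_2$, because a top dominates its descendants. Different blobs give different sets, as at least three arcs leave each blob. So the tops can be matched. The top of the blob containing a reticulation is the nearest top above it in $H_i$. Thus the invisible reticulations can be matched by their tops and numbers.

In each $H_i$, the nearest reticulation strictly above a marked vertex is the reticulation that it supports. Therefore, once the support of a visible reticulation has been matched, so has the reticulation. As a support is a proper descendant of the reticulation it supports, working upwards matches all visible reticulations.

Finally, a tree vertex is specified by the nearest reticulation above it, or by the root if there is none, together with the sequence of left and right arcs leading to it from there. These data are the same in both trees. Identifying matched vertices, merging repeated arcs, and discarding the stubs now gives $\cN$, since every reticulation arc belongs to $\sigma_1$ or $\sigma_2$.

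To construct the list, apply this procedure to each of the at most $M^2$ pairs of decorated trees, and keep the result whenever it is a network with $k$ reticulations on the leaf set of $\cP$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\kappa=\lfloor(27\cdot 2^j+j)\log|\cP|\rfloor$, and consider the following algorithm.
\begin{enumerate}[1.]
\item While at least three leaves remain and the current set of trees has a removable leaf, record such a leaf and its anchors, and delete it from every tree. Let $\cP^*$ be the resulting set, and let $n^*$ be its number of leaves.
\item If $n^*=2$, let $\mathcal L$ consist of the unique tree on these two leaves. If $3\le n^*\le 13\kappa$, let $\mathcal L$ be the union of the lists given by Lemma~\ref{two} for $\cP^*$ and $k=1,2,\ldots,\kappa$. Otherwise, let $\mathcal L$ be empty.
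\item In each network in $\mathcal L$, restore the deleted leaves in reverse order. A leaf with anchors $a$ and $b$ is attached to a new vertex subdividing the arc into $d(a,b)$. If $d(a,b)$ is the root, discard the network.
\item Output those resulting networks that belong to $\cV_j$, have no idle reticulations, and have display set $\cP$.
\end{enumerate}

\begin{claim}\label{correct}
The networks that are output are precisely those in $\cR(\cP)$.
\end{claim}

By Step~4, every network that is output belongs to $\cR(\cP)$. Conversely, let $\cN\in\cR(\cP)$ have $k$ reticulations. By Lemma~\ref{few}, $k\le\kappa$. Repeated use of Lemma~\ref{remove} gives a network $\cN^*\in\cR(\cP^*)$ with $k$ reticulations that Step~3 transforms into $\cN$.

If $n^*=2$, then any reticulation of $\cN^*$ would be idle, and so $\cN^*$ is the tree in $\mathcal L$. If $n^*\ge 3$, then Lemma~\ref{kernel} gives $k\ge 1$ and $n^*\le 13k\le 13\kappa$, and so $\cN^*\in\mathcal L$ by Lemma~\ref{two}. This proves (\ref{correct}).

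\begin{claim}\label{time}
There is a constant $c$, depending only on $j$, such that $|\mathcal L|\le|\cP|^c$. Furthermore, the algorithm runs in polynomial time.
\end{claim}

If $|\cP|=1$, then $\kappa=0$ and $|\mathcal L|\le 1$. Otherwise, as $|\cP^*|\le|\cP|$ and $\kappa=O(\log|\cP|)$,
$$|\mathcal L|\le\kappa\left(|\cP|\cdot 2^{13\kappa}\cdot(2j+7)^{29\kappa}\right)^2\le|\cP|^c$$
for a suitable $c$. By Lemma~\ref{two}, Step~2 takes polynomial time.

Each round of Step~1 tests $O(|X|^4)$ tuples of leaves against at most $|\cP|$ trees, and there are fewer than $|X|$ rounds. Dominators and blobs can be computed in polynomial time, which deals with Step~3 and with membership of $\cV_j$. Lastly, a network reaching Step~4 has at most $2^\kappa\le|\cP|^{27\cdot 2^j+j}$ switchings. Computing the tree of each switching determines both the display set and the idle reticulations. This proves (\ref{time}), and so (i) holds. The output may repeat a network, but repetitions can be removed in polynomial time because all degrees are at most three~\cite{luks}.

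Now consider (ii). Each of the four classes is contained in $\cV_j$ and can be recognised in polynomial time. Each is also closed under passing from $\cN$ to $\cN\ba\{e\}$, where $e$ is a reticulation arc. For reticulation-visible and level-$j$ networks, this was noted in Section~\ref{prelim}, and for tree-child networks it is shown in~\cite{dls21}. For galled networks, it holds because the two paths to any other reticulation from the last common ancestor of its parents in their tree component do not use $e$.

Suppose that $\cP$ is the display set of a network in one of these classes, and let $\cN$ be such a network with the fewest reticulations. If an arc $e$ entered an idle reticulation of $\cN$, then $\cN\ba\{e\}$ would be a network in the class with display set $\cP$ and fewer reticulations. Hence $\cN\in\cR(\cP)$. It therefore suffices to list $\cR(\cP)$ using (i), keep the networks in the given class, and return one with the fewest reticulations if any remain. This establishes (ii).
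\end{proof}

\end{document}
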